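\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[matrix,arrow]{xy}

\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\ddc}{\tfrac{\sqrt{-1}}{2\pi}\partial\bar\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
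\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The moduli b-divisor and fibre volumes]
{The moduli b-divisor and the volume of the fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ambro's theorem that the moduli b-divisor
of an lc-trivial fibration with generically effective boundary is
b-nef and good, and is induced by a fibration whose moduli
b-divisor is big.
\end{abstract}

\maketitle
\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is about {\em lc-trivial fibrations}
$f\colon (X,B)\to Y$ in the sense of \cite{Amb04}. Their general
fibres are Kawamata log terminal (klt) pairs with torsion log
canonical class, and they satisfy the canonical bundle formula
$$
K+B\sim_\Q f^*(K_Y+\bB_Y+\bM_Y).
$$
The discriminant $\bB$ is defined by log canonical thresholds.
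The moduli b-divisor $\bM$ is what remains, and it is b-nef
(Kawamata~\cite{Ka98}, Ambro~\cite{Amb04}). We give new proofs of
the two main results of \cite{Amb05}, Theorems 3.3 and 3.5 there.

\begin{thm}[Ambro]\label{main}
Let $f\colon (X,B)\to Y$ be an lc-trivial fibration whose geometric
generic fibre is projective, with effective boundary. Then one can
find an lc-trivial fibration $f^!$ and surjective morphisms
$\tau,\varrho$, with $\tau$ generically finite,
\[ \xymatrix{
(X,B) \ar[d]_f &  & (X^!,B^!) \ar[d]^{f^!} \\
Y & \bar{Y} \ar[l]_\tau \ar[r]^\varrho & Y^!
} \]
such that:
\begin{itemize}
\item[(1)] the pullbacks of $(X,B)$ and $(X^!,B^!)$ are isomorphic
over a dense open subset of $\bar Y$;
\item[(2)] $\bM^!$ is b-nef and big, and
$\tau^*\bM=\varrho^*\bM^!$.
\end{itemize}
Moreover, $\bM$ is b-nef and good.
\end{thm}

A moduli b-divisor is determined only up to $\Q$-linear
equivalence, and the equality in (2) refers to suitable
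representatives.

\begin{thm}[Ambro]\label{torsion}
For every lc-trivial fibration with b-numerically trivial moduli
b-divisor, $\bM\sim_\Q 0$.
\end{thm}

The proof of Theorem~\ref{main} in \cite{Amb05} extends the method
of Kawamata~\cite{Ka85b}. Fujino and Gongyo~\cite{FG} reduce the log
canonical case to this theorem. The b-semiampleness of $\bM$ is now
known, by Bakker, Filipazzi, Mauri and Tsimerman~\cite{BFMT} and by
Hu, Liu and Shen~\cite{HLS}, but both proofs take Ambro's results as
input. For log smooth fibres, Cao, Guenancia and
P\u{a}un~\cite{CGP} obtain local triviality and bigness statements
in a different way, from conic K\"ahler--Einstein metrics.

As in \cite{Amb05}, we use a cyclic cover and Griffiths' curvature
formula. The three harder parts of the original argument are
replaced as follows.
\begin{itemize}
\item[(a)] The infinitesimal Torelli theorem of \cite{Amb05}
compares the deformations of the fibre, of a resolution and of
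their covers. It uses resolutions to which all vector fields lift,
spectral sequences for Ext, and Kawamata--Viehweg vanishing;
deformation theory then yields local triviality. Here a vector field
is produced on the cover and is only pushed {\em down} to $X$.
One pole estimate shows that it is regular (Lemma~\ref{field}), and
its flow identifies the fibres.
\item[(b)] In \cite{Amb05}, $Y^!$ comes from the period map, which
has to be extended and shown to be algebraic. Here $Y^!$ is any base
of least dimension for which (1) holds. If $\bM^!$ were not big, a
hypersurface of $Y^!$ would give a smaller base
(Proposition~\ref{cut}).
\item[(c)] In \cite{Amb05}, bigness and base change rest on
semi-stable reduction, Schmid extensions and the formula for their
self-intersection. Here both follow from an elementary estimate, in
codimension one, for the volume of the fibres (Lemma~\ref{growth}).
\end{itemize}
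No result of \cite{Amb05} is used. Like that paper, we take the
earlier b-nefness theorem as known. Apart from it, the proof of
Theorem~\ref{main} needs Hodge theory only for smooth projective
families.

Several of the ingredients are old. Trading vector fields for forms
by means of a volume form is the classical proof of local Torelli
for Calabi--Yau manifolds; for singular varieties see \cite{Ka85b}.
The link between $\bM$ and fibre integrals is known, in forms sharper
than Lemma~\ref{growth} (Boucksom--Jonsson~\cite{BJ},
Kim~\cite{Kim}). Bounding a Seshadri constant by a singular metric
is an idea of Demailly~\cite{Dem}. The use of schemes of
isomorphisms, and of Deligne's finiteness theorem for
Theorem~\ref{torsion}, follows \cite{Amb05}.

The last section is not needed for the two theorems. It shows that
Lemma~\ref{field} also gives a direct proof of the application to the
Albanese map in \cite{Amb05}.

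%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work over $\C$. In a pair $(X,B)$ the $\Q$-divisor $B$ may have
negative coefficients, and $B_{X'}$ denotes its crepant pullback to a
birational model $X'$. The zero divisor on a point counts as big.

\subsection{The moduli b-divisor}\label{moduli}

An {\em lc-trivial fibration} is a contraction $f\colon X\to Y$ of
proper normal varieties, together with a pair $(X,B)$, such that:
\begin{itemize}
\item[(i)] $(X,B)$ is klt over the generic point of $Y$;
\item[(ii)] $\rank f_*\calO_X(\lceil\bA(X,B)\rceil)=1$; equivalently,
$\lceil -B_{X'}\rceil$ has a one-dimensional space of sections on the
generic fibre of a log resolution $X'$;
\item[(iii)] $K+B+\frac1r(\varphi)=f^*D$ for some integer $r>0$,
rational function $\varphi$ and $\Q$-Cartier divisor $D$.
\end{itemize}
For a prime divisor $P\subset Y$, let $c_P$ be the largest number such
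that $(X,B+c_Pf^*P)$ is log canonical over the generic point of $P$.
Set
$$
\bB_Y=\sum_P(1-c_P)P,\qquad \bM_Y=D-K_Y-\bB_Y.
$$
The same formulas on all birational models define $\bB$ and $\bM$.

Write $K=(\alpha)$ and $K_Y=(\beta)$, with $\alpha,\beta$ rational
forms of top degree. Then
$\omega=\varphi\cdot(\alpha/f^*\beta)^{\otimes r}$ is a rational
relative $r$-canonical form. If $X$ and $Y$ are nonsingular, its
divisor as a section of $\calO_X(rK_{X/Y})$ is given by
\begin{equation}\label{div}
\tfrac1r(\omega)=-B+f^*(\bB_Y+\bM_Y).
\end{equation}
Replacing $(\varphi,r)$ by $(\varphi^kf^*g,kr)$ adds
$\frac1{kr}\overline{(g)}$ to $\bM$. Thus every b-divisor
$\Q$-linearly equivalent to $\bM$ is a representative of the moduli
b-divisor.

Let $(F,B_F)$ be a geometrically integral projective klt pair over
$\C(Y)$, with $B_F\ge0$ and $K_F+B_F\sim_\Q0$. Then it is the generic
fibre of an lc-trivial fibration over $Y$. Indeed, take an
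$r$-canonical form $\omega$ on $F$ with divisor $-rB_F$, take any
normal proper model $f\colon X\to Y$ of $F$, and set
$B=-\frac1r(\omega\otimes f^*\beta^{\otimes r})$. Condition (ii) holds
because $\lceil -B_{X'}\rceil$ is effective and exceptional on the
generic fibre.

We say that $\bM$ is {\em b-nef and good} if, on some model $Y'$, we
have $\bM=\overline{\bM_{Y'}}$ and $\bM_{Y'}$ is $\Q$-linearly
equivalent to the pullback of a nef and big $\Q$-divisor by a
contraction. Besides standard facts recalled where they are used, we
need the three results below. The third serves only for
Theorem~\ref{torsion}.
\begin{itemize}
\item[(A)] (\cite{Amb04}, Theorem 0.2) On every sufficiently high
nonsingular projective model $Y'$ of $Y$, the divisor $\bM_{Y'}$ is
nef and $\bM=\overline{\bM_{Y'}}$.
\item[(B)] (\cite{Ka85a}, Proposition 2.1) Let $M$ be a nef
$\Q$-divisor on a projective manifold, with Iitaka dimension
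$\kappa(M)$ equal to its numerical dimension $\nu(M)$. Then, on some
birational model, the pullback of $M$ is $\Q$-linearly equivalent to
the pullback of a nef and big $\Q$-divisor by a contraction.
\item[(C)] (\cite{Del}, Corollaire 4.2.8) Let $h$ be a smooth
projective morphism to a nonsingular variety. Then every rank one
local subsystem of $R^dh_*\C$ has finite monodromy.
\end{itemize}

\subsection{Cyclic covers and vector fields}\label{covers}

Let $Z$ be a normal complex space of dimension $n$, and let $\omega$
be a meromorphic $r$-canonical form on $Z$, with divisor $-rB$. Over
$Z^0=Z\setminus(\Sing(Z)\cup\Supp(B))$ the $r$-th roots of $\omega$
form an unramified cover, possibly disconnected, with group
$G=\mu_r$. It extends to a finite normal cover $\tilde Z\to Z$. By a
{\em root} of $\omega$ we mean a composition
$$
\pi\colon V\to\tilde Z\to Z,
$$
where $V\to\tilde Z$ is any $G$-equivariant resolution. There is a
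tautological meromorphic $n$-form $\theta$ on $V$ with
$\theta^{\otimes r}=\pi^*\omega$, and $G$ acts on $\theta$ by a
character $\chi$.

The meromorphic $n$-forms of character $\chi$ are the forms
$g\theta$, with $g$ meromorphic on $Z$. Such a form is holomorphic
exactly when it is locally square integrable, that is, when
$|g|^2|\omega|^{2/r}$ is locally integrable on $Z$. Testing this on a
log resolution $\mu\colon Z'\to Z$ gives
\begin{equation}\label{eigen}
(\pi_*\Omega^n_V)^\chi=
\mu_*\calO_{Z'}(\lceil -B_{Z'}\rceil)\cdot\theta .
\end{equation}
So $\theta$ is holomorphic if $(Z,B)$ is klt. If also $B\ge0$, the
sheaf \eqref{eigen} is $\calO_Z\cdot\theta$.

\begin{lem}\label{field}
Assume $B\ge0$. Let $\Theta$ be a holomorphic $(n-1)$-form on $V$ of
character $\chi$, and let $\xi$ be the meromorphic vector field
defined by $\xi\ctr\theta=\Theta$. Then $\xi$ descends to a
holomorphic vector field on $Z$, whose local flow preserves $B$.
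\end{lem}

\begin{proof}
The map $V\to\tilde Z$ is an isomorphism outside a subset of
codimension two in $\tilde Z$. Hence $\Theta$ is holomorphic on the
nonsingular locus of $\tilde Z$. On the part of $\tilde Z$ above
$Z^0$, the form $\theta$ is holomorphic and nowhere zero. Since $\xi$
is $G$-invariant, it descends to a holomorphic vector field on $Z^0$.

Choose coordinates $x_1,\ldots,x_n$ at a general point of a component
$\{x_1=0\}$ of $B$, and let $b>0$ be its coefficient. Above this point,
$\tilde Z$ has coordinates $w,x_2,\ldots,x_n$ with $x_1=w^e$. Put
$$
\eta_1=\frac{dx_1}{x_1}=e\,\frac{dw}{w},\qquad
\eta_j=dx_j\quad(j\ge2).
$$
Then $\theta=q\,\eta_1\wedge\cdots\wedge\eta_n$, with $|q|$ comparable
to $|x_1|^{1-b}$. In the basis of wedge products of the $\eta_j$, the
coefficients of $\Theta$ are $\pm q\,\eta_j(\xi)$. They are bounded,
because $\Theta$ is holomorphic and $dw=w\eta_1/e$. Therefore
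$$
\eta_j(\xi)=O(|x_1|^{b-1})\qquad(1\le j\le n).
$$
These are single-valued holomorphic functions of $x$ on
$\{x_1\ne0\}$. Since $b>0$, they grow more slowly than a simple pole,
so they extend holomorphically. Thus $\xi$ is holomorphic near our
point and tangent to $\{x_1=0\}$.

We have shown that $\xi$ is holomorphic in codimension one. Since $Z$
is normal, $\xi$ is a derivation of $\calO_Z$. It preserves the
reduced ideal of each component of $B$, because it does so at general
points. A derivation of $\calO_Z$ generates a local flow
(\cite{Kaup}), and the flow preserves every subspace whose ideal is
preserved by the derivation.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The volume of the fibres}\label{volume}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section the notation is as follows.
\begin{itemize}
\item $f\colon(X,B)\to Y$ is an lc-trivial fibration of relative
dimension $d$, and $\omega$ is its relative $r$-canonical form.
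\item $Y$ is nonsingular and projective, and $\bM=\overline M$ with
$M$ nef on $Y$. By (A), this can be arranged without changing the
generic fibre.
\item $V\to X$ is a root of $\omega\otimes f^*\beta^{\otimes r}$, with
$V$ projective, and $h\colon V\to Y$ is the induced map. Dividing the
tautological form by $h^*\beta$, we get a relative $d$-form $\theta$
whose $r$-th power is the pullback of $\omega$.
\item $U\subset Y$ is a dense Zariski open set over which $h$ is
smooth, $f$ is flat with normal fibres, and $(X,B)$ has a simultaneous
log resolution. For $y\in U$ we require that $(X_y,B_y)$ is klt, that
$(\omega_y)=-rB_y$, that $V_y\to X_y$ is a root of $\omega_y$, and that
\begin{equation}\label{rankone}
H^0(V_y,\Omega^d_{V_y})^\chi=\C\,\theta_y .
\end{equation}
\end{itemize}
Every sufficiently small $U$ has these properties; for
\eqref{rankone}, use \eqref{eigen} and conditions (i) and (ii). The
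volume of the fibres
$$
u(y)=\int_{X_y}|\omega_y|^{2/r}=\frac1r\int_{V_y}|\theta_y|^2
$$
is a smooth positive function on $U$. Its growth determines $M$.

\begin{lem}\label{growth}
Let $P\subset Y$ be a prime divisor and let $m=\mult_P(M)$. Let $p$ be
a point of a suitable dense Zariski open subset of $P$, and let $t$ be
an equation of $P$ at $p$. Then there is a constant $C>0$ such that,
near $p$ and outside $P$,
$$
C^{-1}|t|^{2m}\le u\le C\,|t|^{2m}\,\bigl|\log|t|\bigr|^d .
$$
In particular, $\Supp(M)$ does not meet $U$.
\end{lem}

\begin{proof}
(1) We may assume that $X$ is nonsingular and that
$\Supp(B)\cup f^{-1}(P)$ is a simple normal crossings divisor. Shrink
$Y$ around the generic point of $P$. We may then assume that $P$ is
nonsingular, that the strata contained in $f^{-1}(P)$ are smooth over
$P$, and that $P$ contains $Y\setminus U$, the supports of $\bB_Y$ and
$M$, and the image of the vertical part of $B$.

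Put $\Gamma=B+c_Pf^*P$. The horizontal coefficients of $\Gamma$ are
less than $1$. By the definition of $c_P$, the coefficients along
$f^{-1}(P)$ are at most $1$, and one of them equals $1$. Formula
\eqref{div} becomes
$$
\tfrac1r(\omega)=(m+1)f^*P-\Gamma .
$$

(2) Let $(t,s)$ be coordinates at $p$. Each point of $f^{-1}(p)$ has a
polydisc neighbourhood with coordinates $(x_0,\ldots,x_d,s)$, where
$|x_i|<1$, such that
$$
t=\prod_{i=0}^d x_i^{a_i},\quad a_0>0,\qquad
\Gamma=\sum_{i=0}^d\gamma_i\{x_i=0\}.
$$
The generator $dx_0\wedge\cdots\wedge dx_d/dt$ of the relative
canonical bundle restricts on a fibre to
$\frac{x_0\cdots x_d}{a_0t}\,
\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_d}{x_d}$.
Hence, up to a factor bounded above and below, $|\omega|^{2/r}$
restricts to
\begin{equation}\label{measure}
|t|^{2m}\prod_{i=0}^d|x_i|^{2(1-\gamma_i)}
\prod_{i=1}^d\Bigl|\frac{dx_i}{x_i}\Bigr|^2 .
\end{equation}

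(3) The upper bound holds. Indeed, the projection of a fibre to
$(x_1,\ldots,x_d)$ is at most $a_0$ to one, and each factor
$|x_i|^{2(1-\gamma_i)}$ is at most $1$. Let $i\ge1$. If $a_i=0$, then
$\gamma_i<1$ and the integral in $x_i$ converges. If $a_i>0$, then
$|t|\le|x_i|<1$ on the fibre, and the integral in $x_i$ is
$O(|\log|t||)$. Finitely many polydiscs cover all fibres near
$f^{-1}(p)$.

(4) The lower bound holds. Indeed, choose a point of $f^{-1}(p)$ which
lies on a component of coefficient $1$ and on no other component.
There $t=x_0^{a_0}$, $\gamma_0=1$ and $\gamma_i=0$ for $i\ge1$. So
\eqref{measure} equals $|t|^{2m}\prod_{i\ge1}|dx_i|^2$, and all nearby
fibres project onto a fixed polydisc in $(x_1,\ldots,x_d)$.
\end{proof}

Put $R=-\ddc\log u$. Contracting $\theta$ with the Kodaira--Spencer
class of $h$ gives a homomorphism of holomorphic vector bundles on $U$,
$$
\sigma\colon T_U\to R^1h_*\Omega^{d-1}_{V/U}.
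$$

\begin{prop}\label{curv}
The form $R$ has the following properties.
\begin{itemize}
\item[(1)] $R$ is semipositive, and its null space at $y$ is
$\Ker(\sigma_y)$.
\item[(2)] $M\cdot C\ge\int_{C\cap U}R$ for every irreducible curve
$C\subset Y$ which meets $U$.
\item[(3)] If $\sigma_y$ is injective for some $y\in U$, then $M$ is
big.
\end{itemize}
\end{prop}

\begin{proof}
(1) This is Griffiths' computation \cite{Gri}. Let
$\langle\ ,\ \rangle$ be the flat Hermitian form on $R^dh_*\C$ given
by cup product, scaled so that $\langle\theta,\theta\rangle=u$. The
Gauss--Manin connection $\nabla$ preserves primitive classes, and also
classes of character $\chi$. By Griffiths transversality and
\eqref{rankone}, for a tangent vector $v$ we have
\begin{equation}\label{GM}
\nabla_v\theta=\lambda\theta+a,
\end{equation}
where $\lambda\in\C$ and $a=\pm\sigma(v)$ is primitive of type
$(d-1,1)$ (\cite{Voi}, Section 10.2). Then $\partial_vu=\lambda u$ and
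$\partial_v\partial_{\bar v}u=|\lambda|^2u+\langle a,a\rangle$, so
$$
-\partial_v\partial_{\bar v}\log u=-\langle a,a\rangle/u .
$$
By the Hodge--Riemann relations, this is positive unless $a=0$.

(2) Let $kM$ be integral, with local equation $g$. On $U$, the function
$$
\psi=\tfrac1k\log|g|^2-\log u
$$
satisfies $\ddc\psi=R$, so it is plurisubharmonic. By the lower bound
in Lemma~\ref{growth}, $\psi$ is locally bounded above away from an
algebraic subset of codimension two in $Y$. A plurisubharmonic
function extends uniquely across an analytic subset near which it is
bounded above, and across any analytic subset of codimension two
(\cite{GR}). The extended functions $\psi$ are therefore the weights
of a singular metric on $M$ with semipositive curvature. On the
normalization of $C$, this curvature is a positive measure of total
mass $M\cdot C$, and it equals $R$ over $U$.

(3) By (1), there are a coordinate ball $W=\{|z|<1\}\subset U$ centred
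at $y$ and a number $\delta>0$ such that $R\ge\delta\,\ddc|z|^2$ on
$W$. Let $C$ be a curve through $y$. By Lelong's inequality, the
Euclidean area of $C\cap W$ is at least $\pi\mult_y(C)$. Hence (2)
gives
$$
M\cdot C\ge\delta\mult_y(C).
$$
So the nef divisor $M$ has Seshadri constant at least $\delta$ at $y$.
Therefore $M^{\dim Y}\ge\delta^{\dim Y}>0$ (\cite{Laz},
Proposition 5.1.9), and $M$ is big.
\end{proof}

\begin{prop}\label{torelli}
Assume that $B$ is effective over $U$. Let $\Delta\subset U$ be an
embedded holomorphic disc, with coordinate $t$, such that
$\sigma(\partial/\partial t)=0$ on $\Delta$. Then the pairs
$(X_t,B_t)$, $t\in\Delta$, are all isomorphic.
\end{prop}

\begin{proof}
The claim is local on $\Delta$. The space $X_\Delta$ is normal, being
flat over $\Delta$ with normal fibres. The map $V_\Delta\to X_\Delta$
is a root of $(dt)^{\otimes r}\otimes\omega$, with tautological form
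$dt\wedge\theta$. Consider the exact sequence
$$
0\to\Omega^{d-1}_{V_\Delta/\Delta}
\xrightarrow{\ dt\wedge\ }\Omega^d_{V_\Delta}
\to\Omega^d_{V_\Delta/\Delta}\to0 .
$$
The connecting map of its direct images is contraction with the
Kodaira--Spencer class, so it sends $\theta$ to
$\pm\sigma(\partial/\partial t)=0$. After shrinking $\Delta$, we can
therefore lift $\theta$ to a holomorphic $d$-form $\Theta$ on
$V_\Delta$. The $\chi$-component of $\Theta$ is again a lift, so we may
assume that $\Theta$ has character $\chi$.

By Lemma~\ref{field}, the equation $\xi\ctr(dt\wedge\theta)=\Theta$
defines a holomorphic vector field $\xi$ on $X_\Delta$ whose flow
preserves the boundary. Restricting the equation to the fibres gives
$\xi(t)=1$. Since $f$ is proper, the flow of $\xi$ maps each pair
$(X_t,B_t)$ isomorphically onto the nearby ones. These isomorphisms
are algebraic by GAGA.
\end{proof}

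%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lc-trivial fibrations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The statements of this section are birational on the base, so we may
use the notation of Section~\ref{volume} for each fibration that
occurs.

\begin{prop}\label{bc}
Let $f$ and $f^!$ be lc-trivial fibrations over $Y$ and $Y^!$. Let
$\tau\colon\bar Y\to Y$ and $\varrho\colon\bar Y\to Y^!$ be surjective
morphisms from a proper normal variety, and assume that the two pulled
back pairs are isomorphic over a dense open subset of $\bar Y$. Then
$\tau^*\bM\sim_\Q\varrho^*\bM^!$.
\end{prop}

\begin{proof}
(1) Let $E$ be a prime divisor on a model of $\bar Y$, with equation
$s$ at a general point. Then, as we approach this point from outside
$E$,
$$
\frac{\log(u\circ\tau)}{\log|s|^2}\longrightarrow
\mult_E(\tau^*\bM).
$$
Indeed, by flattening we may pass to higher models of $Y$ and $\bar Y$
on which $\tau(E)$ is either $Y$ or a prime divisor $P=\{t=0\}$. In
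the first case the limit and the multiplicity are both zero. In the
second case $t\circ\tau$ is a unit times $s^e$ for some $e\ge1$, and
both equal $e\mult_P(M)$, by Lemma~\ref{growth}.

(2) After taking powers, we may assume that $\omega$ and $\omega^!$
are $r$-canonical for the same $r$. Their pullbacks have the same
divisor on the common generic fibre over $\bar Y$, so their ratio is a
function $g\in\C(\bar Y)^\times$. Hence
$u\circ\tau=|g|^{2/r}\,(u^!\circ\varrho)$ on a dense Zariski open set.
Applying (1) to $\tau$ and to $\varrho$, we get
$\tau^*\bM=\varrho^*\bM^!+\frac1r\overline{(g)}$.
\end{proof}

\begin{defn}
Let $f$ and $f^!$ both satisfy the hypotheses of Theorem~\ref{main}.
We call $f^!$ a {\em reduction} of $f$ if there are surjective
morphisms $\tau\colon\bar Y\to Y$ and $\varrho\colon\bar Y\to Y^!$ from
a proper normal variety, with $\tau$ generically finite, for which
Theorem~\ref{main}(1) holds.
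\end{defn}

Clearly $f$ is a reduction of itself. A reduction of $f^!$ is again a
reduction of $f$: take the fibre product over $Y^!$ of the two middle
varieties, and normalize a component which dominates $\bar Y$.

\begin{prop}\label{cut}
Let $f$ satisfy the hypotheses of Theorem~\ref{main}. If $M$ is not
big, then $f$ has a reduction with $\dim Y^!<\dim Y$.
\end{prop}

\begin{proof}
For $b>0$, let $D_b$ be the reduced union of the components of $B$
with coefficient $b$. Shrink $U$ so that, over $U$, the morphism $f$
is projective, $B$ is effective, and each $D_b$ is flat with reduced
fibres.

(1) There are a locally closed algebraic hypersurface $H\subset U$ and
a nonempty Euclidean open set $W\subset U$ such that each pair
$(X_y,B_y)$ with $y\in W$ is isomorphic to a pair $(X_z,B_z)$ with
$z\in H$.

Indeed, $\sigma$ is nowhere injective, by Proposition~\ref{curv}(3).
Near a point $y_0$ where its rank is maximal, $\Ker(\sigma)$ is a
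nonzero holomorphic subbundle of $T_U$. Let $v$ be a local section of
it with $v(y_0)\ne0$. Choose $H$ through $y_0$, nonsingular and
transverse to $v(y_0)$. The small integral discs of $v$ through the
points of $H$ near $y_0$ fill a neighbourhood $W$ of $y_0$, and
Proposition~\ref{torelli} applies to each of them.

(2) The isomorphisms $X_y\to X_z$ which respect every $D_b$, for
$(y,z)\in U\times H$, are represented by a scheme $I$ over
$U\times H$. It is a countable disjoint union of schemes of finite
type (\cite{Gro}). By (1), the image of $I$ in $U$ contains $W$. Since
$W$ is not covered by countably many proper subvarieties, some
component of $I$ dominates $U$. Choose a closed point of the generic
fibre of $I\to U$. Its residue field is the function field of a
generically finite cover $\tau\colon\bar Y\to Y$. We obtain a rational
map $\varrho\colon\bar Y\dashrightarrow H$ and, over a dense open
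subset of $\bar Y$, an isomorphism between the pullbacks of $(X,B)$ by
$\tau$ and by $\varrho$.

(3) Let $S\subset H$ be the closure of the image of $\varrho$, and let
$Y^!$ be a nonsingular projective model of $S$. Since $S\subset U$,
the fibre of $(X,B)$ over the generic point of $S$ is a geometrically
integral projective klt pair, with effective boundary and torsion log
canonical class. By Section~\ref{moduli}, it is the generic fibre of
an lc-trivial fibration $f^!$ over $Y^!$. Choose the proper model
$\bar Y$ so that $\varrho\colon\bar Y\to Y^!$ is a morphism. Then $f^!$
is a reduction of $f$, and $\dim Y^!\le\dim H<\dim Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Choose a reduction $f^!$ of $f$ with $\dim Y^!$ minimal. Replacing
$Y^!$ by the Stein factorization of $\varrho$, and the generic fibre of
$f^!$ by its base change, we may assume that $\varrho$ is a
contraction. We may also assume that $Y$, $Y^!$ and $\bar Y$ are
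nonsingular and projective, and that $\bM$ and $\bM^!$ descend to nef
divisors $M$ and $M^!$. By minimality and Proposition~\ref{cut}, $M^!$
is big. By Proposition~\ref{bc},
$$
\tau^*M\sim_\Q\varrho^*M^! .
$$

(2) Pullback by a surjective morphism changes neither the Iitaka
dimension nor the numerical dimension of a nef divisor. Hence
$\kappa(M)=\nu(M)=\dim Y^!$, and $\bM$ is b-nef and good by (B).

(3) It remains to choose the representatives. Since $\kappa(M)\ge0$,
we may take $M$ effective. Write $\tau^*M=\varrho^*M^!+\frac1k(g)$.
The function $g$ has no poles on the generic fibre of the contraction
$\varrho$, so $g\in\C(Y^!)$. After adding $\frac1k(g)$ to $M^!$, we
have $\tau^*\bM=\varrho^*\bM^!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
We have $M\equiv0$. By Proposition~\ref{curv}, which does not require
$B$ to be effective, $R$ vanishes on every curve. Hence $R=0$ and
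$\sigma=0$. By \eqref{GM}, $\theta$ spans a flat line subbundle. By
(C), its monodromy has finite order $k$.

Write $\theta=g\,e$, where $e$ is a multivalued flat section. Then
$g^k$ is a single-valued, nowhere vanishing holomorphic function on
$U$. Since $\langle e,e\rangle$ is constant, $|g^k|^2$ is a constant
multiple of $u^k$. By Lemma~\ref{growth}, $g^k$ is meromorphic at the
general points of each prime divisor $P$, of order $k\mult_P(M)$. It
is therefore meromorphic on $Y$, hence rational, and $kM=(g^k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An application}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The next result is Theorem 0.1 of \cite{Amb05}, where it is deduced
from Theorem~\ref{main}. The description of the Albanese map by the
automorphism group is classical; for klt pairs see Xu~\cite{Xu}.
Lemma~\ref{field} supplies the required vector fields directly.

\begin{thm}[Ambro]
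Let $(X,B)$ be a projective klt pair with $B\ge0$ and $K+B\equiv0$.
Then $K+B\sim_\Q0$, and the Albanese map $a\colon X\to A=\Alb(X)$ is a
contraction. After base change by an isogeny $A'\to A$, the pair
$(X,B)$ becomes isomorphic over $A'$ to a product $(F,B_F)\times A'$.
\end{thm}

\begin{proof}
Since $X$ has rational singularities, $a$ is a morphism
(\cite{Ka85b}, Lemma 8.1), and $a^*$ identifies $\Pic^0(A)$ with
$\Pic^0(X)$. Choose $r>0$ and $L\in\Pic^0(A)$ such that
$\calO_X(r(K+B))\simeq a^*L^{-r}$. Equip $L$ with a flat unitary
metric, and denote its pullbacks also by $L$. There is an
$L^r$-valued $r$-canonical form $\omega$ with divisor $-rB$. Since $L$
is locally trivial, Section~\ref{covers} applies to $\omega$. It gives
a projective root $\pi\colon V\to X$ and an $L$-valued holomorphic
$n$-form $\theta$, where $n=\dim X$. The group $\calG=\Aut^0(X,B)$ acts
on $A$ by translations, through a homomorphism $p\colon\calG\to A$.

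(1) The map $p$ is surjective. Indeed, let $\eta\ne0$ be a holomorphic
$1$-form on $A$. By \eqref{eigen}, $\calO_X\cdot\theta$ is a direct
summand of $\pi_*(\Omega^n_V\otimes L)$. By the Leray spectral
sequence, the class of $\bar\eta\wedge\theta$ in
$H^1(V,\Omega^n_V\otimes L)$ is nonzero. The Serre dual space
$H^{n-1}(V,L^{-1})$ is conjugate to $H^0(V,\Omega^{n-1}_V\otimes L)$,
by Hodge symmetry. Hence some $L$-valued holomorphic $(n-1)$-form
$\Theta$ satisfies
$$
\int_V\bar\eta\wedge\theta\wedge\bar\Theta\ne0 .
$$
Only the $\chi$-component of $\Theta$ contributes, so we may assume
that $\Theta$ has character $\chi$. The vector field $\xi$ of
Lemma~\ref{field} lies in the Lie algebra of $\calG$, and
$\eta(\xi)\,\theta=\eta\wedge\Theta\ne0$. Thus no nonzero $\eta$
annihilates the image of $dp$.

(2) The group $\calG$ is an abelian variety. Indeed, $\calG$ preserves
the measure $|\omega|^{2/r}$ up to scalars, and the scalars equal $1$
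because the total mass is finite. Suppose that $\calG$ contains $\G_a$
or $\G_m$, and let $g$ be $1\in\G_a$ or $2\in\G_m$. For each $x\in X$,
the sequence $g^kx$ converges to a fixed point of $g$. By Poincar\'e
recurrence, almost every point is then fixed by $g$, which is absurd.
The claim follows from Chevalley's structure theorem.

(3) Choose an abelian subvariety $A'\subset\calG$ such that
$p\colon A'\to A$ is an isogeny, and put $F=a^{-1}(0)$. Then
$(x,g)\mapsto(gx,g)$ is an isomorphism
$F\times A'\to X\times_AA'$. The pullback of $B$ is $A'$-invariant, so
it has the form $B_F\times A'$. It follows that the Stein factorization
of $a$ is \'etale over $A$, hence is an abelian variety. It equals $A$,
by the universal property of $a$.

Finally, the pullback of $r(K+B)$ is
$r(K_{F\times A'}+B_F\times A')$, which is trivial on $\{x\}\times A'$
for general $x\in F$. Hence $p^*L^r$ is trivial. Since $p^*$ has finite
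kernel on $\Pic^0(A)$, the bundle $L$ is torsion, and $K+B\sim_\Q0$.
\end{proof}

\end{document}
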